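\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\am}{\mathsf{a}}
\newcommand{\bmo}{\mathsf{b}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Sharp bounds and an index theorem\\
for algebraic supersymmetry on the light ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

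\begin{document}
\maketitle

\begin{abstract}
\noindent
The supersymmetric chiral free field on $\R$ carries an unbounded graded
KMS--functional and a JLO--cocycle which is entire on each local algebra. The
known bounds for these objects grow exponentially in the square of the length of
the localization interval $J$, and the associated index has not been determined.
It is shown that the norm of the functional on the algebra of an open set
depends only on the measure of the set, and it is computed exactly in terms of
theta functions. The $n$--th component of the cocycle is bounded by
$e^{\pi|J|/8}/n!$, and the rate $\pi/8$ is optimal. The pairing of the cocycle
with K--theory is a Fredholm index, defined by the supercharge on any circle
longer than $J$, and every integer occurs. It follows that no cocycle with the
same index is entire for the Sobolev norm on the union of the local algebras.
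For an exponentially weighted norm on this union, the given cocycle is entire
precisely when the rate of the weight is at least $\pi/8$.
\end{abstract}

\section{Introduction}

In finite volume, the relation between supersymmetry and noncommutative geometry
is well understood. The supercharge defines a $\theta$--summable Fredholm
module, the supertrace gives rise to the entire cyclic cocycle of Jaffe,
Lesniewski and Osterwalder, and the pairing of this cocycle with K--theory is an
index \cite{Co,JLO,GS}. In infinite volume the supertrace has to be replaced by
a graded KMS--functional \cite{Ka,JLW}. Such a functional is necessarily
unbounded \cite{BuLo}, and the resulting cocycle does not come with a Fredholm
operator.

Buchholz and Grundling \cite{BG} carried out the construction of the cocycle
for a free chiral Fermi and Bose field on $\R$. They proved that their graded
KMS--functional $\varphi$ has norm at most $\exp(K|J|^2)$ on the algebra of an
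interval $J$ \cite[Thm.~5.9]{BG}. From this they obtained a cocycle $\tau$ with
$\|\tau_n\|_*\le Ae^{Bn}/n!$ on that algebra, where $A$ and $B$ depend on $J$
\cite[Thms.~6.3, 6.4]{BG}. They indicated that entireness is lost on the union of
the local algebras, and they left the meaning of the associated index open.
Hillier then proved local normality and treated further models \cite{Hi1}. He
also showed that the cocycle is nontrivial and is invariant under a class of
bounded perturbations \cite{Hi2}. The estimates in these papers, which are the
best known to us, have the form $C\exp(C|J|^2)$ for $\varphi$ and
$C\exp\big(C(n+1)(|J|+1)^2\big)/n!$ for $\tau_n$. The relation to index theory
and K--theory is posed in \cite{Hi2} as a task for the future.

Here we determine the growth of both objects, and we identify the index. Our
first result is that the norm of $\varphi$ on the algebra of an open set $E$ is
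exactly $N(|E|)$, where
\begin{equation}\label{N}
N(\ell):=\prod_{n=0}^\infty\coth\frac{(2n+1)\pi}{2\ell}\,,\qquad
\tfrac1{\sqrt2}\,e^{\pi\ell/8}\le N(\ell)\le e^{\pi\ell/8}.
\end{equation}
Second, passing to imaginary times costs at most a factor $\sqrt2$, however many
operators are inserted. This gives
\[
|\tau_n(a_0,\dots,a_n)|\le\frac{e^{\pi|J|/8}}{n!}\,
\|a_0\|\,\|\delta a_1\|\cdots\|\delta a_n\| .
\]
Thus one can take $B=0$, and we show that the rate $\pi/8$ cannot be lowered.
Third, the pairing of $\tau$ with a projection $e$ localized in $J$ equals the
Fredholm index of $eQ_Le$, where $Q_L$ is the supercharge on a circle of any
length $L>|J|$. Every integer is the index of an explicit projection. Finally,
these projections show that the failure of global entireness for the Sobolev
norm cannot be repaired by another choice of cocycle.

The main device is to put the model on a circle with \emph{both} fields
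antiperiodic. This boundary condition preserves supersymmetry and removes the
zero modes. Spectral triples for superconformal nets on the circle were studied
by Carpi, Hillier and Longo \cite{CHL}; what we need is their relation to the
functional on the line. The reduction of the norm of a quasi--free functional to
a product of eigenvalues is taken from \cite[Lem.~8.3]{BG}. We find the
eigenvalues by the Riemann--Hilbert method, which was applied to the chiral
fermion by Casini and Huerta \cite{CH} and, for ordinary thermal states on a
circle, in \cite{BGP,FR}. The total length of the region already plays a
distinguished role in those papers. For imaginary times we combine the familiar
doubling of a real Fermi field with complex gauge transformations and H\"older's
inequality for traces. The use of that inequality in this context goes back
to \cite{JLO,GS}.

The paper is arranged as follows. Sect.~2 recalls the model and Sect.~3
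introduces its version on a circle. The results on $\varphi$ are stated in
Sect.~4, the bounds for $\tau$ in Sect.~5, and the index theorem with its
consequences in Sect.~6. Apart from short deductions, all proofs are collected
in the appendix.

\section{The model}

We recall from \cite{BG} what we need and fix our conventions. Throughout, $J$
is a bounded open interval, $|E|$ is the Lebesgue measure of $E$,
$X(E):=C_c^\infty(E,\R)$ and
$\hat f(p):=(2\pi)^{-1/2}\int e^{-ipx}f(x)\,dx$. The selfadjoint Fermi field $c$
and Bose field $j$ commute with each other and satisfy
\begin{equation}\label{CR}
\{c(f),c(g)\}=(f,g)=\int fg\,,\qquad [j(f),j(g)]=i\sigma(f,g)=i\int fg'.
\end{equation}
The C*--algebra $\A$ of the model is the tensor product of the Clifford algebra
with the resolvent algebra, which is generated by the
$R(\lambda,f)=(i\lambda-j(f))^{-1}$, $\lambda\in\R\backslash0$. The grading
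$\gamma$ changes the sign of $c$. The time evolution $\alpha_t$ replaces a test
function $f$ by $f(\cdot-t)$.

For open $E\subset\R$, let $\A_0(E)$ be the unital *--algebra generated by the
$c(f)$ and $R(\lambda,f)$ with $f\in X(E)\backslash0$. An element of $\A_0(J)$
involves only finitely many test functions. By von Neumann's uniqueness theorem,
its norm can therefore be computed in any \emph{regular} representation, i.e.\
one in which the $j(f)$ are selfadjoint operators obeying the Weyl relations.

Let $\D(J)$ be the unital *--algebra generated by the $R(\lambda,f)$ and
$\zeta(f):=c(f)R(1,f)$ with $f\in X(J)\backslash0$, and put
$\D_c:=\bigcup_J\D(J)$. A subscript $+$ denotes the even part. The rules
$\delta c(f)=j(f)$ and $\delta j(f)=ic(f')$ define a graded derivation
$\delta:\D(J)\to\A_0(J)$ with
\[
\delta R(\lambda,f)=ic(f')R(\lambda,f)^2,\qquad
\delta\zeta(f)=iR(1,f)-1-ic(f)c(f')R(1,f)^2 .
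\]
The Sobolev norm is $\|a\|_*:=\|a\|+\|\delta a\|$.

For $0\le\im z\le1$ put
\begin{equation}\label{twopt}
\theta(f,g;z):={\rm p.v.}\!\int\frac{e^{ipz}\hat f(p)\hat g(-p)}{1-e^{-p}}\,dp\,,
\qquad
S(f,g;z):=\int\frac{p\,e^{ipz}\hat f(p)\hat g(-p)}{1-e^{-p}}\,dp\,.
\end{equation}
The graded KMS--functional is $\varphi=\psi\otimes\omega$. Here $\psi$ is the
quasi--free functional with $\psi(c(f)c(g))=\theta(f,g;0)$, and $\omega$ is the
quasi--free state with $\omega(j(f)j(g))=S(f,g;0)$. Let
$\Delta_n:=\{s\in\R^n\mid0\le s_1\le\dots\le s_n\le1\}$. For $A_k\in\A_0(J)$, the
function
\begin{equation}\label{F}
F(z)=\varphi\big(A_0\,\alpha_{z_1}(A_1)\cdots\alpha_{z_n}(A_n)\big),
\qquad z\in\R^n+i\Delta_n,
\end{equation}
is defined by analytic continuation from real $z$. The Chern character formula
of \cite{BG} reads, for $a_k\in\D_c$,
\begin{equation}\label{tau}
\tau_n(a_0,\dots,a_n):=i^{\,n\bmod2}\int_{\Delta_n}
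\varphi\big(a_0\,\alpha_{is_1}(\delta\gamma a_1)\,\alpha_{is_2}(\delta a_2)\cdots
\alpha_{is_n}(\delta\gamma^na_n)\big)\,ds .
\end{equation}
On even elements, $\tau:=(\tau_0,\tau_2,\tau_4,\dots)$ is a normalized cocycle
for $b+B$, with the sign conventions of \cite{GS,Hi2}. The alternating signs used
in \cite{BG} correspond to reversing the sign of $B$ and affect no estimate. A
cochain $\rho$ on a normed algebra is \emph{entire} if its components are bounded
and $n^{1/2}\|\rho_n\|^{1/n}\to0$.

\section{The model on a circle}

For $L>0$ let $X_L$ be the space of smooth real functions with $f(x+L)=-f(x)$.
For such functions all integrals are taken over one period, and the momenta lie
in $\Lambda_L:=\frac{2\pi}L(\Z+\frac12)$. If $|J|<L$, we identify $f\in X(J)$
with $\sum_n(-1)^nf(\cdot+nL)\in X_L$. This preserves $(f,g)$, $\sigma(f,g)$ and
the values $\hat f(p)$, $p\in\Lambda_L$.

Let $\HH_L$ be the tensor product of the Fock spaces of fermionic modes $\bmo_p$
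and bosonic modes $\am_p$, where $0<p\in\Lambda_L$. Let $\Gamma$ be the fermion
parity. With sums over these $p$, define
\begin{align*}
c(f)&:=\sqrt{\tfrac{2\pi}L}\sum\big(\hat f(p)\bmo_p+\hat f(-p)\bmo_p^*\big),&
Q_L&:=\sum\sqrt p\,(\am_p^*\bmo_p+\am_p\bmo_p^*),\\
j(f)&:=\sqrt{\tfrac{2\pi}L}\sum\sqrt p\,\big(\hat f(p)\am_p+\hat f(-p)\am_p^*\big),&
H_L&:=\sum p\,(\am_p^*\am_p+\bmo_p^*\bmo_p).
\end{align*}
These fields satisfy (\ref{CR}), so they define a regular representation $\pi_L$
of $\A_0(J)$ for $|J|<L$. We often omit the symbol $\pi_L$. The group $e^{itH_L}$
implements the translations. The operator $Q_L$ preserves the finite dimensional
eigenspaces of $H_L$ and squares to $H_L$ on them. Hence its closure is
selfadjoint and $Q_L^2=H_L$. The traces factorize over the modes, so
$\Tr e^{-tH_L}<\infty$ for all $t>0$, and
\[
\Tr\,\Gamma e^{-H_L}=1,\qquad \Tr e^{-H_L}=N(L).
\]
For the same reason, $\varphi_L:=\Tr(\Gamma e^{-H_L}\,\cdot\,)$ is a product
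$\psi_L\otimes\omega_L$ of a quasi--free functional and a quasi--free Gibbs state.
Their two--point functions $\theta_L$ and $S_L$ are given by (\ref{twopt}), with
$\int dp$ replaced by $\frac{2\pi}L\sum_{p\in\Lambda_L}$.

\begin{pro}\label{Qimpl}
For $f\in X_L$, the operators $R(\lambda,f)$ and $c(f)$ preserve $\dom Q_L$, and
on this domain
\[
[Q_L,R(\lambda,f)]=ic(f')R(\lambda,f)^2,\qquad\{Q_L,c(f)\}=j(f).
\]
Hence $Q_La-\gamma(a)Q_L=\delta a$ on $\dom Q_L$ for all $a\in\D(J)$, $|J|<L$.
\end{pro}

In particular $\delta$ is closable. So the completion $\B(J)$ of $\D(J)$ in the
Sobolev norm is a Banach *--algebra contained in $\A$, and the last statement of
the proposition extends to it. The analogue of (\ref{F}) on the circle is
\[
F_L(z):=\Tr\big(\Gamma A_0\,e^{iz_1H_L}A_1\,e^{i(z_2-z_1)H_L}\cdots
A_n\,e^{-(1+iz_n)H_L}\big).
\]
We put $F_\infty:=F$.

\begin{pro}\label{limit}
For $A_0,\dots,A_n\in\A_0(J)$, the function $(L,z)\mapsto F_L(z)$ is continuous on
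$(|J|,\infty]\times(\R^n+i\Delta_n)$.
\end{pro}

\section{Graded KMS--functionals}

Let $D=-i\,d/dx$ and $T_L:=\coth(D/2)$, acting on antiperiodic functions if
$L<\infty$. For $L=\infty$ we take the principal value at $p=0$. Then
\[
\psi_L\big(c(f)c(g)\big)=\tfrac12\big(g,(1+T_L)f\big),\qquad\psi_\infty=\psi .
\]
The part of the spectrum responsible for the nonpositivity of $\psi_L$ can be
found explicitly.

\begin{teo}\label{spec}
Let $E$ be a set of positive measure in $\R/L\Z$, or a bounded set of positive
measure in $\R$ if $L=\infty$. The compression $T_{L,E}$ of $T_L$ to $L^2(E)$ is
bounded and selfadjoint. Its spectrum outside $[-1,1]$ consists of the simple
eigenvalues
\[
\pm\coth\frac{(2n+1)\pi}{2|E|}\,,\qquad n=0,1,2,\dots
\]
\end{teo}

These eigenvalues depend neither on $L$ nor on the shape of $E$. They determine
the norm of the functional.

\begin{teo}\label{norm}
\begin{itemize}
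\item[(i)] For every nonempty open set $E\subset\R$ we have
\[
\big\|\varphi\res\A_0(E)\big\|=N(|E|),\qquad N(\infty):=\infty .
\]
\item[(ii)] Let $E\subset\R/L\Z$ have positive measure. Then $\varphi_L$ has norm
$N(|E|)$ on the algebra generated by the $c(f)$, $f\in L^2(E,\R)$, and the bounded
operators on the bosonic Fock space.
\item[(iii)] The inequalities in (\ref{N}) hold, $N(\ell)e^{-\pi\ell/8}\to1/\sqrt2$
as $\ell\to\infty$, and
\[
N(\ell)^2=\sum_{n\in\Z}e^{-\pi\ell n^2}\Big/\sum_{n\in\Z}e^{-\pi\ell(n+1/2)^2}.
\]
\end{itemize}
\end{teo}

Thus the norm on a region is the ordinary partition function of the model on a
circle of the same length. For a KMS--state, imaginary time correlation functions
are bounded by the product of the norms of the operators. Here is the
corresponding statement for $\varphi$.

\begin{teo}\label{holder}
For all $n\ge0$, $s\in\Delta_n$ and $A_0,\dots,A_n\in\A_0(J)$,
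\[
\big|\varphi\big(A_0\,\alpha_{is_1}(A_1)\cdots\alpha_{is_n}(A_n)\big)\big|
\le e^{\pi|J|/8}\,\|A_0\|\cdots\|A_n\| .
\]
\end{teo}

Taking $A_1=\dots=A_n=1$ and using Theorem~\ref{norm}, we see that this constant
is within a factor $\sqrt2$ of the best one, for every $J$, $n$ and $s$. As
$|J|\to0$ it is asymptotically exact.

\section{The JLO--cocycle}

The simplex $\Delta_n$ has volume $1/n!$, and $\|\delta\gamma a\|=\|\delta a\|$.
So part (i) of the next theorem follows at once from Theorem~\ref{holder}. Part
(ii) shows that the rate remains optimal when the larger norm $\|\cdot\|_*$ is
used.

\begin{teo}\label{cobound}
\begin{itemize}
\item[(i)] For all $n\ge0$ and $a_0,\dots,a_n\in\D(J)$,
\[
|\tau_n(a_0,\dots,a_n)|\le\frac{e^{\pi|J|/8}}{n!}\,
\|a_0\|\,\|\delta a_1\|\cdots\|\delta a_n\| .
\]
\item[(ii)] There is a constant $C>0$ such that, whenever $|J|\ge1$,
\[
\big\|\tau_0\res\D(J)_+\big\|_*\ge C\,|J|^{-8}e^{\pi|J|/8}.
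\]
\end{itemize}
\end{teo}

We can now say exactly how much decay at infinity is needed to make $\tau$
globally entire. For $K\ge0$ and $a\in\D_c$ define
\[
\|a\|_K:=\inf\Big\{\sum_ie^{K|J_i|}\|a_i\|_*\ \Big|\
a=\sum_ia_i,\ \ a_i\in\D(J_i),\ \ 0\in J_i\Big\},
\]
where the sums are finite. For $K=0$ this is the Sobolev norm. It is an algebra
norm, because a finite union of intervals containing $0$ is an interval whose
length is at most the sum of their lengths.

\begin{cor}\label{weight}
The cocycle $\tau$ is entire on $(\D_{c,+},\|\cdot\|_K)$ if and only if
$K\ge\pi/8$. In that case $\|\tau_n\|_K\le1/n!$.
\end{cor}

\begin{proof}
Let $K\ge\pi/8$. Decompose each argument of $\tau_n$, and apply
Theorem~\ref{cobound}(i) to each resulting term, with $J$ the union of the $n+1$
intervals involved. This gives the bound. If $K<\pi/8$, then $\tau_0$ is
unbounded by Theorem~\ref{cobound}(ii), since $\|a\|_K\le e^{K|J|}\|a\|_*$ for
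$a\in\D(J)$ and $0\in J$.
\end{proof}

\section{The index}

By Theorem~\ref{cobound}, $\tau$ extends to an entire cocycle on $\B(J)_+$. An
even entire cochain $\rho$ is extended to matrices by means of the matrix trace,
and is paired with a projection $e$ by
\begin{equation}\label{pair}
\langle\rho,e\rangle:=\rho_0(e)+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\,
\rho_{2k}\big(e-\tfrac12,e,\dots,e\big).
\end{equation}
For normalized cocycles this depends only on the cohomology class of $\rho$ and
the K--theory class of $e$ \cite{Co,GS}. We use the following theorem of Getzler
and Szenes \cite{GS}.

\begin{teo}\label{GSthm}
Let $Q$ be an odd selfadjoint operator on a Hilbert space graded by $\Gamma$, with
$\Tr e^{-tQ^2}<\infty$ for all $t>0$. Let $e$ be an even projection which
preserves $\dom Q$ and has $[Q,e]$ bounded. Then $eQe$ is a Fredholm operator from
the even to the odd part of the range of $e$. Its index $\Ind(eQe)$ equals
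$\langle{\rm Ch}(Q),e\rangle$, where for even $n$
\[
{\rm Ch}_n(Q)(a_0,\dots,a_n):=\int_{\Delta_n}\Tr\big(\Gamma a_0\,e^{-s_1Q^2}[Q,a_1]\,
e^{-(s_2-s_1)Q^2}\cdots[Q,a_n]\,e^{-(1-s_n)Q^2}\big)\,ds .
\]
\end{teo}

Although $\tau$ is defined on the line without any trace, its index is of this
type.

\begin{teo}\label{index}
Let $e$ be a projection in a matrix algebra over $\B(J)_+$. Then for every
$L>|J|$,
\[
\langle\tau,e\rangle=\Ind\big(\pi_L(e)\,Q_L\,\pi_L(e)\big).
\]
In particular the pairing of $\tau$ with $K_0(\B(J)_+)$ is integer valued.
\end{teo}

For the unit the index is $1$. To obtain other values, choose $f,g\in X(J)$ with
$\sigma(f,g)=1$, and put $G:=R(1,f)R(1,g)$. In the Schr\"odinger representation of
the canonical pair $j(f),j(g)$, the operator $GG^*$ is compact with simple
eigenvalues $\mu_1>\mu_2>\dots>0$, as shown in the appendix. Let $P_m$ be the
spectral projection of $GG^*$ for $\{\mu_1,\dots,\mu_m\}$, and define
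\begin{equation}\label{em}
e_m^\pm(f,g):=P_m\Big(\frac12\mp\frac{i}{2d}\,[c(f),c(g)]\Big),\qquad
d:=\big(\|f\|^2\|g\|^2-(f,g)^2\big)^{1/2}.
\end{equation}
This selects $m$ states of one bosonic degree of freedom, and one of the two
states of its fermionic partner.

\begin{teo}\label{values}
For each $m\ge1$, the $e_m^\pm(f,g)$ are projections in $\B(J)_+$, and
\[
\langle\tau,e_m^\pm(f,g)\rangle=\pm m .
\]
\end{teo}

Corollary~\ref{weight} shows that $\tau$ is not entire for the Sobolev norm on
$\D_{c,+}$. One might hope that another cocycle, cohomologous to $\tau$ on each
local algebra, is. The index rules this out.

\begin{teo}\label{nogo}
There is no even entire cochain $\rho$ on $(\D_{c,+},\|\cdot\|_*)$ whose continuous
extension satisfies $\langle\rho,e\rangle=\langle\tau,e\rangle$ for all $J$ and all
projections $e\in\B(J)_+$.
\end{teo}

\section{Conclusions}

For the supersymmetric chiral free field, the local norms of the graded
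KMS--functional are now known exactly. The local bounds for its cocycle grow at
the optimal rate and have the same dependence on the degree as in the
$\theta$--summable case. The index is an integer, and it counts the
supersymmetric ground states, with signs, of the compressed supercharge in any
sufficiently large antiperiodic box. It is unbounded on a set of projections of
bounded Sobolev norm, which is why only a local or a weighted form of entireness
is possible. The choice of unit temperature is no restriction, since the
functional at inverse temperature $\beta$ is obtained by a dilation. Its norm on
$\A_0(E)$ is $N(|E|/\beta)$.

Two finer questions are not answered here. We have not determined the best
constant in Theorem~\ref{holder} for $n\ge1$; it lies between $N(|J|)$ and
$e^{\pi|J|/8}$. Also, we prove that $\tau$ and ${\rm Ch}(Q_L)$ have the same
pairing with K--theory, but not that their classes in entire cyclic cohomology
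coincide.

\section{Appendix}

We use the Schatten norms $\|\cdot\|_p$ and H\"older's inequality for them. In
particular, if $H$ is selfadjoint, $r_k\ge0$ and $\sum r_k=1$, then
\begin{equation}\label{Hol}
\big|\Tr\big(Y_0e^{-r_0H}\cdots Y_ne^{-r_nH}\big)\big|\le
\Tr e^{-H}\;\|Y_0\|\cdots\|Y_n\| .
\end{equation}

\subsection*{Proof of Proposition~\ref{Qimpl}}

We drop the index $L$. Let $Q^M$ and $H^M$ be the parts of the sums for $Q$ and
$H$ with $p\le M$, and let $\Pi_M$ be the projection onto momenta $|p|\le M$. Then
$Q^M=\sum_hc(h)j(h)$, where $h$ runs through a real orthonormal basis of the range
of $\Pi_M$. Let $\xi\in\dom Q=\dom H^{1/2}$. Since $H$ dominates a positive
multiple of the boson number, $\xi$ is in the domain of every $j(h)$, and
$j(\Pi_Mf)\xi\to j(f)\xi$ as $M\to\infty$. Moreover
$\|(Q-Q^M)\xi\|=\|(H-H^M)^{1/2}\xi\|\to0$.

By the Weyl relations, $R:=R(\lambda,f)$ preserves $\dom j(h)$ and
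$[j(h),R]=i\sigma(h,f)R^2$. Together with (\ref{CR}) this gives
\[
Q^MR\xi=RQ^M\xi+ic(\Pi_Mf')R^2\xi,\qquad
Q^Mc(f)\xi=-c(f)Q^M\xi+j(\Pi_Mf)\xi .
\]
The right hand sides converge as $M\to\infty$. Take scalar products with a vector
$\eta$ of finite energy, for which $Q^M\eta=Q\eta$ when $M$ is large. Such vectors
form a core for $Q=Q^*$. So $R\xi$ and $c(f)\xi$ lie in $\dom Q$, and the stated
relations hold. The last claim follows from the graded Leibniz rule. \qed

\subsection*{Proof of Proposition~\ref{limit}}

In the sum for $\theta_L(f,g;z)$, combine the terms with $p$ and $-p$. The poles
at $p=0$ cancel. The resulting function of $(p,z)$ is continuous for $p\ge0$ and
$0\le\im z\le1$, and it decreases rapidly in $p$, locally uniformly in $z$. Then
$\theta_L$ is a Riemann sum of mesh $2\pi/L$ for $\theta$. Hence $\theta_L(f,g;z)$
is jointly continuous in $(L,z)$, up to and including $L=\infty$. The same holds
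for $S_L$.

By linearity we may assume that each $A_k$ is a monomial in the $c(f)$ times a
monomial in the resolvents. Then $F_L$ is the product of a fermionic and a bosonic
factor. By Wick's theorem, the first is a polynomial in functions
$\theta_L(f,g;z_l-z_k)$ with $k\le l$, where $z_0=0$. In the second we substitute
\[
R(\lambda,f)=-i\int_0^\infty e^{-\lambda t}e^{-itj(f)}\,dt,\qquad
R(-\lambda,f)=-R(\lambda,-f),\qquad\lambda>0 .
\]
This leaves integrals, against the weights $e^{-\lambda t}$, of correlation
functions of Weyl operators,
\[
\exp\Big(-\sum_{a<b}t_at_b\,S_L(f_a,f_b;z_{k_b}-z_{k_a})
-\tfrac12\sum_at_a^2\,S_L(f_a,f_a;0)\Big).
\]
These have modulus at most $1$ by (\ref{Hol}). By dominated convergence, $F_L(z)$
extends to a jointly continuous function on $(|J|,\infty]\times(\R^n+i\Delta_n)$.
Its value at $L=\infty$ is holomorphic in the interior of the tube, as a locally
uniform limit of holomorphic functions. For real $z$ it agrees with (\ref{F}).
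Hence it is the analytic continuation $F$. \qed

\subsection*{Proof of Theorem~\ref{spec}}

First let $L<\infty$. Then $T_L$ is bounded and $T_L-\sgn D$ is compact. By Weyl's
theorem, the spectrum of $T_{L,E}$ outside $[-1,1]$ consists of isolated
eigenvalues. We write a possible eigenvalue as $\coth(\kappa/2)$ with
$\kappa\in\R\backslash0$.

For $\beta\in\R$, let $\mathsf H_\beta$ be the space of holomorphic functions $h$ on
the strip $-1<\im z<0$ with
\[
h(z+L)=e^{i\beta L}h(z),\qquad\sup_y\int_0^L|h(x+iy)|^2dx<\infty .
\]
Its elements are the series $\sum h_pe^{ipz}$ over $p\in\beta+\frac{2\pi}L\Z$ with
$\sum|h_p|^2(1+e^{2p})<\infty$. They have boundary values $h^0(x)=h(x)$ and
$h^1(x)=h(x-i)$, in $L^2$ and almost everywhere, and $h^1=e^Dh^0$.

The map $h\mapsto f:=h^1-h^0$ is a bijection from $\mathsf H_{\pi/L}$ onto the
antiperiodic $L^2$--functions, and $T_Lf=h^1+h^0$. The function $f$ is supported in
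$E$ exactly if $h^1=h^0$ off $E$. On $E$, the equation $T_Lf=\coth(\kappa/2)f$ says
that $h^1=e^\kappa h^0$. So, with $\chi$ the periodic characteristic function of
$E$, the eigenspace is isomorphic to the space of solutions of
\begin{equation}\label{RH}
h^1=e^{\kappa\chi}h^0,\qquad h\in\mathsf H_{\pi/L}.
\end{equation}

Write $\chi=\sum\chi_pe^{ipx}$, with $p\in\frac{2\pi}L\Z$, and define
\[
w(z):=\frac{i|E|}Lz+\sum_{p\ne0}\frac{\chi_p}{e^p-1}\,e^{ipz}.
\]
Then $w^1-w^0=\chi$ and $w(z+L)=w(z)+i|E|$. Since
$(e^p-1)^{-1}+(e^{-p}-1)^{-1}=-1$, we have $\re w^0=-\frac12(\chi-|E|/L)$. Thus
both boundary values of the periodic harmonic function $\re w$ are bounded. It is
their Poisson integral, so it is bounded on the strip.

Consequently $h\mapsto u:=e^{-\kappa w}h$ is a bijection from $\mathsf H_{\pi/L}$
onto $\mathsf H_\beta$ with $\beta=(\pi-\kappa|E|)/L$. It turns (\ref{RH}) into
$u^1=u^0$. This means $(e^p-1)u_p=0$ for all $p$, so $u$ is constant. The space
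$\mathsf H_\beta$ contains the nonzero constants exactly if
$\kappa|E|\in\pi+2\pi\Z$. This proves the theorem for $L<\infty$.

For $L=\infty$, put $r(x):=\coth\pi x-\sgn x$, which decays exponentially. The
classical formula
$\int_0^\infty\sin(px)(e^{2\pi x}-1)^{-1}dx=\frac14\coth\frac p2-\frac1{2p}$ gives
\[
{\rm p.v.}\!\int_\R r(x)e^{-ipx}dx=-i\coth\frac p2+\frac{2i}p\,.
\]
The Fourier transform of $\sgn$ is ${\rm p.v.}\,2/(ip)$, and likewise
$\int_0^Le^{-ipx}dx=2/(ip)$ for $p\in\Lambda_L$. Hence $T_\infty$ has the principal
value kernel $i\coth\pi(x-y)$, and for $|x-y|<L$ the kernel of $T_L$ is
\[
i\coth\pi(x-y)+i\sum_{n\ne0}(-1)^nr(x-y+nL).
\]
For bounded $E$ it follows that $T_{\infty,E}$ is bounded and that
$\|T_{L,E}-T_{\infty,E}\|\to0$ as $L\to\infty$. Norm convergence of selfadjoint
operators implies convergence of the spectra, and of the spectral projections of
isolated parts. Outside $[-1,1]$, the spectrum of $T_{L,E}$ and its multiplicities
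do not depend on $L$. So they are the same for $T_{\infty,E}$. \qed

\subsection*{Proof of Theorem~\ref{norm}}

We begin with a version of \cite[Lem.~8.3]{BG}, and include its proof.

\begin{lem}\label{prod}
Let $Y$ be a real Hilbert space. Let $T$ be a bounded selfadjoint operator on its
complexification which anticommutes with complex conjugation. Assume that the
spectrum of $T$ outside $[-1,1]$ consists of simple eigenvalues $\pm t_n$, with
$t_n>1$ and $\prod t_n<\infty$. Then the quasi--free functional $\psi_T$ with
two--point function $\frac12(g,(1+T)f)$ has norm $\prod t_n$ on the polynomial
Clifford algebra over any dense subspace of $Y$.
\end{lem}

\begin{proof}
Let $v_n$ be a unit eigenvector for $t_n$. Then $\bar v_n$ is one for $-t_n$. So
the vectors $y_n:=\sqrt2\re v_n$ and $\tilde y_n:=\sqrt2\im v_n$ form an
orthonormal system, and $\psi_T\big(2c(y_n)c(\tilde y_n)\big)=it_n$. Let $Y'$ be
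its orthogonal complement, on which $\|T\|\le1$. Let $Y_k$ be the sum of $Y'$ and
the planes spanned by $y_n,\tilde y_n$ with $n<k$. These summands are mutually
orthogonal, and their complexifications are $T$--invariant. By Wick's formula,
$\psi_T$ factorizes on ordered products of monomials from the different summands.
In particular
\begin{equation}\label{U}
\Big|\psi_T\Big(\prod_{n<k}2c(y_n)c(\tilde y_n)\Big)\Big|=\prod_{n<k}t_n ,
\end{equation}
and the operator on the left is unitary. This gives the lower bound.

The factorization also shows that, on the algebra over $Y_k$, the functional is
affine in each $t_n$. Hence on this algebra
\[
\psi_T=\sum_{\epsilon\in\{\pm1\}^k}\ \prod_{n<k}\frac{1+\epsilon_nt_n}2\ \psi_\epsilon ,
\]
where $\psi_\epsilon$ is obtained by replacing each $t_n$ by $\epsilon_n$. The
operator defining $\psi_\epsilon$ has norm at most $1$, so $\psi_\epsilon$ is a
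state \cite{Ar}. The absolute values of the coefficients add up to
$\prod_{n<k}t_n$, which gives the upper bound over $Y_k$.

Finally, the norm of a polynomial and its value under $\psi_T$ depend continuously
on the finitely many vectors occurring in it. So the upper bound extends from the
dense subspace $\bigcup Y_k$ to $Y$, and the norm is the same over every dense
subspace.
\end{proof}

Taking the tensor product with a state does not change the norm of a functional.
So the lemma and Theorem~\ref{spec} prove (ii), and they prove (i) for bounded $E$.
For unbounded $E$, the algebra $\A_0(E)$ is the increasing union of the
$\A_0(E\cap(-k,k))$. The function $N$ is continuous and increasing, and by (iii) it
is unbounded. This completes (i).

For (iii), put $q=e^{-\pi/\ell}$. By Jacobi's triple product,
\[
N(\ell)^2=\prod_{n\ge0}\Big(\frac{1+q^{2n+1}}{1-q^{2n+1}}\Big)^2
=\sum_{n\in\Z}q^{n^2}\Big/\sum_{n\in\Z}(-1)^nq^{n^2}.
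\]
Poisson summation in the numerator and the denominator gives the stated formula.
With $x=e^{-\pi\ell}$ and $\Sigma=\sum_{n\ge0}x^{n(n+1)}$, it reads
\[
N(\ell)^2=e^{\pi\ell/4}\;\frac{1+2\sum_{n\ge1}x^{n^2}}{2\Sigma}\,.
\]
Since $x^{n(n+1)}\le x^{n^2}\le\frac12\big(x^{(n-1)n}+x^{n(n+1)}\big)$, the
numerator lies between $\Sigma$ and $2\Sigma$. The fraction tends to $\frac12$ as
$\ell\to\infty$. \qed

\subsection*{Proof of Theorem~\ref{holder}}

By Proposition~\ref{limit} we may assume that $s$ is an interior point of
$\Delta_n$. Put $s_0=0$, $s_{n+1}=1$ and $r_k=s_{k+1}-s_k>0$. We will express
$F(is)^2$ in terms of an ordinary KMS--state of the doubled model.

Let $c_1,c_2$ be two mutually anticommuting copies of the Fermi field, extended
linearly to complex test functions. Put
\[
\Psi:=(c_1+ic_2)/\sqrt2,\qquad\bar\Psi:=(c_1-ic_2)/\sqrt2 .
\]
Let $\mathcal P$ be the polynomial algebra of these fields with test functions
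supported in $J$. Let $\mathcal S$ be the tensor product of $M_2(\C)$ and two copies
of the polynomial algebra of the resolvents $R(\lambda,f)$, $f\in X(J)$. Time
evolution acts trivially on $M_2(\C)$, and $\tr$ is its normalized trace. Choose
anticommuting selfadjoint unitaries $\varepsilon_1,\varepsilon_2\in M_2(\C)$. For
$l=1,2$, define a *--homomorphism $\iota_l:\A_0(J)\to\mathcal P\otimes\mathcal S$ by
sending $c(f)$ to $c_l(f)\otimes\varepsilon_l$, and each resolvent to its $l$--th
copy. The ranges of $\iota_1$ and $\iota_2$ commute.

Let $\psi^{(2)}$ be the quasi--free functional in which each $c_l$ has two--point
function $\theta$ and the mixed two--point functions vanish. Put
$\Phi:=\psi^{(2)}\otimes\tr\otimes\,\omega\otimes\omega$. On monomials one checks
that $\Phi(\iota_1(A)\iota_2(A'))=\varphi(A)\varphi(A')$: both sides vanish unless
$A$ and $A'$ are even, and then the $\varepsilon_l$ drop out. With
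$B_k:=\iota_1(A_k)\iota_2(A_k)$, analytic continuation from real times gives
\begin{equation}\label{square}
F(is)^2=\Phi\big(B_0\,\alpha_{is_1}(B_1)\cdots\alpha_{is_n}(B_n)\big).
\end{equation}
Here the right hand side is given by Wick's formula and the bosonic integrals in
the proof of Proposition~\ref{limit}.

Now represent $\mathcal P\otimes\mathcal S$ on the Fock space of two Fermi and two
Bose fields on the circle of length $L>|J|$, tensored with $\C^2$. In this
representation $\|B_k\|\le\|A_k\|^2$. Let $\mathbf H$ be the total Hamiltonian,
$Z:=\Tr e^{-\mathbf H}$, and let $\varrho_L$ be the Gibbs \emph{state}. As in
Proposition~\ref{limit}, its correlation functions at complex times converge as
$L\to\infty$. The limit $\varrho$ differs from $\Phi$ only in that $1-e^{-p}$ is
replaced by $1+e^{-p}$ in $\theta$.

For $\nu\in\C$ and $t\in\R$, define an automorphism $\beta_{\nu,t}$ of
$\mathcal P\otimes\mathcal S$ which is trivial on $\mathcal S$ by
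\[
\beta_{\nu,t}\Psi(f)=\Psi\big(e^{\nu(x+it)}f\big),\qquad
\beta_{\nu,t}\bar\Psi(f)=\bar\Psi\big(e^{-\nu(x+it)}f\big).
\]
It preserves the anticommutation relations, though in general not the involution.
We write $\beta_\nu:=\beta_{\nu,0}$.

\begin{lem}\label{average}
For all $B_0,\dots,B_n\in\mathcal P\otimes\mathcal S$,
\[
\Phi\Big(\prod_{k=0}^n\alpha_{is_k}(B_k)\Big)=\frac12\sum_{\nu=\pm\pi}
\varrho\Big(\prod_{k=0}^n\alpha_{is_k}\big(\beta_{\nu,s_k}B_k\big)\Big).
\]
\end{lem}

\begin{proof}
The factors coming from $\mathcal S$ agree, so it suffices to consider monomials in
$\Psi$ and $\bar\Psi$. For $0<\im w<1$ we have the standard integrals
\begin{align*}
\K(w)&:=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{e^{ipw}}{1-e^{-p}}\,dp=\frac i2\coth\pi w,\\
\K_0(w)&:=\frac1{2\pi}\int\frac{e^{ipw}}{1+e^{-p}}\,dp=\frac i{2\sinh\pi w}\,.
\end{align*}
Hence
\begin{equation}\label{kern}
e^{\nu w}\K_0(w)=\K(w)+\tfrac i2\sgn\nu\qquad\text{for }\nu=\pm\pi .
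\end{equation}
Contractions of two $\Psi$'s, or of two $\bar\Psi$'s, vanish. Consider one field
with test function $f$ at time $it$, and a field of the other type to its right,
with test function $g$ at time $it'$. Their contraction in $\Phi$ is
\[
\iint f(x)g(y)\,\K(w)\,dx\,dy,\qquad w=y+it'-x-it,
\]
with the boundary value from above if $t=t'$. In $\varrho$ it is the same with
$\K_0$.

Both sides of the claim vanish unless the monomial contains equally many fields
$\Psi(f_a)$ and $\bar\Psi(g_b)$. In that case the left hand side is $\epsilon\det M$,
where the sign $\epsilon$ depends only on the order of the factors. The entry $M_{ab}$
is the contraction of $\Psi(f_a)$ and $\bar\Psi(g_b)$, taken with a minus sign if
$\bar\Psi(g_b)$ stands to the left. The automorphisms multiply the kernel $\K_0(w)$
by $e^{-\nu w}$ if $\Psi(f_a)$ stands to the left, and by $e^{\nu w}$ otherwise. By
(\ref{kern}), the term with $\nu$ on the right hand side is therefore
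$\epsilon\det M^\nu$, where for either order
\[
M^\nu_{ab}=M_{ab}-\tfrac i2\sgn\nu\int f_a\int g_b .
\]
The determinant is affine along a line whose direction has rank at most one. So
$\det M=\frac12(\det M^\pi+\det M^{-\pi})$.
\end{proof}

\begin{lem}\label{gauge}
For real $\nu$, $L>|J|$ and $B_0,\dots,B_n\in\mathcal P\otimes\mathcal S$,
\[
\Big|\varrho_L\Big(\prod_{k=0}^n\alpha_{is_k}(\beta_\nu B_k)\Big)\Big|\le
\exp\Big(\frac{\nu^2}{4\pi}\,\frac{|J|\,L}{L-|J|}\Big)\prod_{k=0}^n\|B_k\| .
\]
\end{lem}

\begin{proof}
We use the standard properties of the current
$I(u)=\int u(x)\,{:}\Psi^*(x)\Psi(x){:}\,dx$ of a complex chiral Fermi field, for
real smooth $L$--periodic $u$; see \cite{CaRu,KR}. It is a free Bose field with
$[I(u),I(\tilde u)]=\frac i{2\pi}\int u\tilde u'$ and $[\mathbf H,I(u)]=iI(u')$. It
is selfadjoint and bounded relative to $\mathbf H^{1/2}$, and
\[
e^{-iI(u)}\Psi(f)e^{iI(u)}=\Psi(e^{iu}f),\qquad
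e^{iI(u)}\mathbf He^{-iI(u)}=\mathbf H+I(u')+\frac1{4\pi}\int_0^Lu'^2 .
\]
Choose $u$ with $u(x)=x$ on $J$. Put $V:=I(u')$ and $v:=\frac1{4\pi}\int_0^Lu'^2$.
For real $\kappa$, the automorphism $\beta_{i\kappa}$ is implemented by
$e^{-i\kappa I(u)}$. By cyclicity of the trace,
\begin{equation}\label{conj}
\Tr\prod_{k=0}^n\beta_{i\kappa}(B_k)\,e^{-r_k\mathbf H}
=e^{-\kappa^2v}\,\Tr\prod_{k=0}^nB_k\,e^{-r_k(\mathbf H+\kappa V)}.
\end{equation}
The left hand side is entire in $\kappa$, because $\|\Psi(f)\|\le\|f\|$.

For complex $\kappa$, the operator $\mathbf H':=\mathbf H+(\re\kappa)V$ is unitarily
equivalent to $\mathbf H-(\re\kappa)^2v$. The operator $\mathbf H+\kappa V$ is
m--sectorial on $\dom\mathbf H$. So Trotter's formula \cite[Thm.~X.51]{RS} gives,
for $0<r\le1$,
\[
e^{-r(\mathbf H+\kappa V)}=\mathop{\text{s-lim}}_{m\to\infty}
\big(e^{-r\mathbf H'/m}\,e^{-ir(\im\kappa)V/m}\big)^m .
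\]
By H\"older's inequality and the lower semicontinuity of the Schatten norms,
\begin{equation}\label{schatten}
\big\|e^{-r(\mathbf H+\kappa V)}\big\|_{1/r}\le\big(\Tr e^{-\mathbf H'}\big)^r
=\big(e^{(\re\kappa)^2v}Z\big)^r .
\end{equation}
The semigroup $e^{-r(\mathbf H+\kappa V)}$ is entire in $\kappa$ in the operator norm
\cite[Thm.~IX.2.6]{Kato}. By (\ref{schatten}), the product on the right of
(\ref{conj}) is locally bounded in the trace norm. Its trace is thus entire, by
Vitali's theorem applied to finite dimensional compressions. So (\ref{conj}) holds
for all $\kappa\in\C$.

At $\kappa=-i\nu$, the left hand side of (\ref{conj}) is $Z$ times the quantity to
be estimated. By (\ref{schatten}), the right hand side has modulus at most
$e^{\nu^2v}Z\prod\|B_k\|$. It remains to take the infimum over $u$. That of
$\int_0^Lu'^2$ is $|J|+|J|^2/(L-|J|)=|J|L/(L-|J|)$.
\end{proof}

For real $\nu$, the automorphism $\beta_{\nu,t}$ is the composition of $\beta_\nu$
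with the constant gauge rotation $\Psi\mapsto e^{i\nu t}\Psi$, which is isometric.
So Lemma~\ref{gauge} applies to each term in Lemma~\ref{average}. Letting
$L\to\infty$ and using (\ref{square}), we get
$|F(is)|^2\le e^{\pi|J|/4}\prod\|A_k\|^2$. \qed

\subsection*{Proof of Theorem~\ref{cobound}(ii)}

By translation invariance we may take $J=(0,\ell)$. Since $\tau_0(1)=1$, it suffices
to consider large $\ell$. We first find the eigenvectors of $T_{\infty,J}$. Let
$\kappa=\kappa_n:=(2n+1)\pi/\ell$, and define, with the principal branch,
\[
v_n(x):=\ell^{-1/2}\Big(\frac{\sinh\pi x}{\sinh\pi(\ell-x)}\Big)^{i\kappa/2\pi},
\qquad
W(z):=\ell^{-1/2}\Big(\frac{\sinh\pi z}{\sinh\pi(z-\ell)}\Big)^{i\kappa/2\pi}.
\]
The function $W$ is bounded and holomorphic on the cylinder $\C/i\Z$ cut along
$[0,\ell]$. Its boundary values on $J$ from above and below are
$W_\pm=e^{\pm\kappa/2}v_n$. Its limits as $\re z\to\pm\infty$ are
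$\ell^{-1/2}e^{\pm i\kappa\ell/2}$, which are opposite to each other. The function
\[
\frac1{2i}\int_J\coth\pi(y-z)\,(W_+-W_-)(y)\,dy
\]
has the same jump, at most logarithmic singularities at the endpoints, and also
opposite limits. By Liouville's theorem it equals $W$. Plemelj's formula now gives
$W_++W_-=T_{\infty,J}(W_+-W_-)$. So $v_n$ is a unit eigenvector with eigenvalue
$\coth(\kappa_n/2)$.

Let $k:=\lceil\ell^2\rceil$. Then $\prod_{n\ge k}\coth(\kappa_n/2)\to1$ as
$\ell\to\infty$. Let $y_1,\dots,y_{2k}$ be the functions $\sqrt2\re v_n$,
$\sqrt2\im v_n$ for $n<k$. Choose $\eta\in X(J)$ with $0\le\eta\le1$ and
$|\eta'|\le4\ell^5$, which is $0$ within distance $\ell^{-5}/2$ of the endpoints
and $1$ beyond distance $\ell^{-5}$. From the formula for $v_n$, the functions
$f_i:=\eta y_i\in X(J)$ satisfy
\[
\|f_i\|\le1,\qquad\|f_i-y_i\|\le2\ell^{-3},\qquad\|f_i'\|=O(\ell^6).
\]
Put
\[
U:=\prod_{i=1}^{2k}\sqrt2\,c(f_i),\qquad
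M:=\prod_{i=1}^{2k}M_i,\qquad M_i:=\sqrt{-1}\,\mu R(\mu,f_i),\qquad\mu:=\ell^6 .
\]
The operator $U$ differs in norm by at most $4k\ell^{-3}=o(1)$ from the unitary in
(\ref{U}). Since $\psi$ has norm $N(\ell)$ on the Clifford algebra over $L^2(J,\R)$,
we get $|\psi(U)|=(1-o(1))N(\ell)$.

Let $\Omega$ be the GNS--vector of $\omega$. From $p/(1-e^{-p})\le1+|p|$ we get
$\|j(f_i)\Omega\|^2\le1+\|f_i'\|=O(\ell^6)$. The $M_i$ are contractions, so
\[
|1-\omega(M)|\le\sum_i\|(1-M_i)\Omega\|\le\sum_i\mu^{-1}\|j(f_i)\Omega\|=O(\ell^{-1}).
\]
Because $c(f)R(\mu,f)=\zeta(f/\mu)$, the element
$a:=UM=\prod_i\sqrt2\,c(f_i)M_i$ lies in $\D(J)_+$. Each of its $2k$ factors is a
contraction whose image under $\delta$ has norm at most
$\sqrt2\,(\mu+\|f_i'\|/\mu)=O(\ell^6)$. Hence $\|a\|_*=O(\ell^8)$, while
$|\tau_0(a)|=(1-o(1))N(\ell)$. The claim follows from (\ref{N}). \qed

\subsection*{Proof of Theorem~\ref{index}}

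We need a bound on the circle which is uniform in $L$. A rough one suffices, and we
obtain it by the Gaussian damping used in the proof of \cite[Thm.~6.3]{BG}.

\begin{lem}\label{rough}
For $|J|<L<\infty$, $s\in\Delta_n$ and $A_0,\dots,A_n\in\A_0(J)$, we have
$|F_L(is)|\le e^{\pi|J|/8+2n}\prod\|A_k\|$.
\end{lem}

\begin{proof}
The function $\tilde F(z):=F_L(z)\exp(-\sum z_k^2)$ is bounded and continuous on
$\R^n+i\Delta_n$, and holomorphic in the interior. By the three lines theorem,
$y\mapsto\log\sup_t|\tilde F(t+iy)|$ is convex on $\Delta_n$. So it is largest at a
vertex $y=(0,\dots,0,1,\dots,1)$. If this vertex has $m$ zeros, then
\[
F_L(t+iy)=\varphi_L\Big(\gamma\big(\alpha_{t_{m+1}}(A_{m+1})\cdots\alpha_{t_n}(A_n)\big)\,
A_0\,\alpha_{t_1}(A_1)\cdots\alpha_{t_m}(A_m)\Big).
\]
The argument is localized in the image of $J\cup\bigcup_k(J+t_k)$ in the circle,
which has measure at most $|J|+\sum|t_k|$. By Theorem~\ref{norm}(ii) and (\ref{N}),
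\[
|\tilde F(t+iy)|\le e^{\pi|J|/8}\prod_{k=1}^ne^{\pi|t_k|/8-t_k^2+1}\prod_{k=0}^n\|A_k\|
\le e^{\pi|J|/8+2n}\prod_{k=0}^n\|A_k\| .
\]
Finally, $|F_L(is)|\le|\tilde F(is)|$.
\end{proof}

Let $\tau^L$ be the cocycle ${\rm Ch}(Q_L)$ composed with $\pi_L$, and put
$\tau^\infty:=\tau$. By Proposition~\ref{Qimpl}, for $a_k\in\D(J)_+$ and $n$ even,
\[
\tau^L_n(a_0,\dots,a_n)=\int_{\Delta_n}F_L(is)\,ds,\qquad
A_0=a_0,\quad A_k=\delta a_k\ \ (k\ge1).
\]
By Proposition~\ref{limit}, this is continuous in $L\in(|J|,\infty]$. By
Lemma~\ref{rough},
\[
\|\tau_n^L\|_*\le e^{\pi|J|/8+2n}/n!\qquad\text{for all }L\in(|J|,\infty].
\]
So the continuity in $L$ extends to arguments in $\B(J)_+$, and to matrices over it.
The same bound shows that the series (\ref{pair}) for $\langle\tau^L,e\rangle$
converges uniformly in $L$, since its $k$--th term is $O(C^k/k!)$ for some $C$
depending on $e$. Hence $L\mapsto\langle\tau^L,e\rangle$ is continuous on
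$(|J|,\infty]$. For finite $L$ it equals the integer
$\Ind(\pi_L(e)Q_L\pi_L(e))$, by Theorem~\ref{GSthm}. Therefore it is constant. \qed

\subsection*{Proof of Theorem~\ref{values}}

\emph{The projections.} In the Schr\"odinger representation $j(f)=x$, $j(g)=D$, we
have
\[
GG^*=(i-x)^{-1}(1+D^2)^{-1}(-i-x)^{-1}.
\]
This operator is compact, positive and injective. If $\xi$ is an eigenvector with
eigenvalue $\mu$, then $u:=(i-x)\xi$ lies in the Sobolev space $H^2(\R)$ and solves
$-u''+u=\mu^{-1}(1+x^2)^{-1}u$. The Wronskian of two such solutions is constant and
integrable, hence zero. So the eigenvalues are simple. By von Neumann's theorem they
do not depend on $f$ and $g$.

Fix $h\in C_c^\infty(\R)$ with $h(\mu_k)=1/\mu_k$ for $k\le m$, vanishing on the rest
of the spectrum. Then $P_m=GG^*h(GG^*)$. The exponential series shows that
$e^{itGG^*}\in\B(J)$, and Duhamel's formula gives
$\|\delta(e^{itGG^*})\|\le|t|\,\|\delta(GG^*)\|$. By Fourier inversion,
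\begin{equation}\label{hbound}
h(GG^*)\in\B(J),\qquad\|h(GG^*)\|_*\le C_h\big(1+\|\delta(GG^*)\|\big).
\end{equation}
The commutation relations give $[R(1,f),R(1,g)]=iR(1,g)R(1,f)^2R(1,g)$. Therefore
\begin{equation}\label{cG}
c(f)G=\zeta(f)R(1,g),\qquad c(g)G=\zeta(g)\big(R(1,f)+iR(1,f)^2R(1,g)\big).
\end{equation}
So $P_m$, $c(f)P_m$ and $c(g)P_m$ belong to $\B(J)$. Hence
\[
e_m^\pm(f,g)=\tfrac12P_m\mp\tfrac i{2d}\,[c(f)P_m,c(g)P_m]\in\B(J)_+ .
\]
Let $u_1,u_2$ be the Gram--Schmidt orthonormalization of $f,g$. The second factor in
(\ref{em}) equals $\frac12\big(1\mp2ic(u_1)c(u_2)\big)$, and $2ic(u_1)c(u_2)$ is a
selfadjoint unitary. So $e_m^\pm(f,g)$ is a projection.

\emph{Deformation.} Fix $L>|J|$. Formula (\ref{em}) defines a projection on $\HH_L$
for every pair in
\[
\mathcal M:=\{(f,g)\in X_L^2\mid\sigma(f,g)=1\}.
\]
Let $(f_t,g_t)$, $0\le t\le1$, be a line segment in $\mathcal M$, and put
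$e_t:=e_m^\pm(f_t,g_t)$. We claim that $\Ind(e_tQ_Le_t)$ is constant.

By Proposition~\ref{Qimpl} and the computations leading to (\ref{hbound}) and
(\ref{cG}), each $e_t$ preserves $\dom Q_L$, and $\|[Q_L,e_t]\|$ is bounded uniformly
in $t$. The fields $j(f_t)$ and $j(g_t)$ depend continuously on $t$ on a common core.
So their resolvents, and hence $e_t$, are strongly continuous. It follows that
$[Q_L,e_t]$ is weakly continuous.

For $r_k>0$ with $\sum r_k=1$, the trace
$\Tr(\Gamma Y_0e^{-r_0H_L}\cdots Y_ne^{-r_nH_L})$ is jointly weakly continuous in the
$Y_k$ on bounded sets. Indeed, $e^{-r_kH_L}$ is a limit of finite rank operators in
the norm $\|\cdot\|_{1/r_k}$. Together with (\ref{Hol}), this shows that the series
for $\langle{\rm Ch}(Q_L),e_t\rangle$ has continuous terms and converges uniformly in
$t$. Its sum is the integer $\Ind(e_tQ_Le_t)$, which proves the claim.

Now put $p:=\pi/L$ and
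\[
f^0:=\sqrt{2/\pi}\,\cos px,\qquad g^0:=\sqrt{2/\pi}\,\sin px .
\]
Then $(f^0,g^0)\in\mathcal M$. Our function $g\in X(J)$ vanishes on an arc of the
circle, so $g$ and $g^0$ are linearly independent. As $\sigma$ is nondegenerate on
$X_L$, there is an $\tilde f\in X_L$ with
$\sigma(\tilde f,g)=\sigma(\tilde f,g^0)=1$. The three line segments
\[
(f,g)\longrightarrow(\tilde f,g)\longrightarrow(\tilde f,g^0)\longrightarrow(f^0,g^0)
\]
lie in $\mathcal M$. By Theorem~\ref{index}, it remains to compute the index of
$e:=e_m^\pm(f^0,g^0)$.

\emph{The index.} We have $j(f^0)=(\am_p+\am_p^*)/\sqrt2$ and
$j(g^0)=i(\am_p^*-\am_p)/\sqrt2$. So $P_m$ is a projection of rank $m$ in the Fock
space of the single mode $\am_p$. The second factor in (\ref{em}) is
$\bmo_p\bmo_p^*$ for the upper sign and $\bmo_p^*\bmo_p$ for the lower sign. In both
cases its compression of $\bmo_p$ is zero. Hence $eQ_Le=Q'e$, where $Q'$ is the part
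of $Q_L$ belonging to the other modes and commutes with $e$. The operator $Q'^2$ is
the energy of those modes. So the kernel of $eQ_Le$ in the range of $e$ consists of
the vectors in that range for which all other modes are empty. It has dimension $m$.
It is even for the upper sign and odd for the lower sign. Thus the index is $\pm m$.
\qed

\subsection*{Proof of Theorem~\ref{nogo}}

For $\lambda>0$ put $f_\lambda(x):=f(x/\lambda)$. The substitutions
\[
c(f)\mapsto\lambda^{-1/2}c(f_\lambda),\qquad R(\mu,f)\mapsto R(\mu,f_\lambda)
\]
preserve the relations (\ref{CR}). They define an isometric *--isomorphism
$\Theta_\lambda:\A_0(J)\to\A_0(\lambda J)$ which maps $\D(J)$ onto $\D(\lambda J)$.
On the generators one checks that
$\delta\,\Theta_\lambda=\lambda^{-1/2}\,\Theta_\lambda\delta$. Moreover
$\Theta_\lambda e_m^+(f,g)=e_m^+(f_\lambda,g_\lambda)$. So for each $m$ we can take
$\lambda$ so large that $e_m:=e_m^+(f_\lambda,g_\lambda)$ satisfies $\|e_m\|_*\le2$.
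By Theorem~\ref{values}, $\langle\tau,e_m\rangle=m$.

Let $\rho$ be an even entire cochain on $(\D_{c,+},\|\cdot\|_*)$. Since
$(2k)!/k!\le(2k)^k$, formula (\ref{pair}) gives
\[
|\langle\rho,e_m\rangle|\le2\|\rho_0\|_*+3\sum_{k\ge1}(8k)^k\,\|\rho_{2k}\|_* .
\]
The right hand side is finite by the entireness condition, and it does not depend on
$m$. Hence $\langle\rho,e_m\rangle\ne\langle\tau,e_m\rangle$ for large $m$. \qed

\end{document}
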